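\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\claim}{\par\medskip\noindent\textit{Claim.} }
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Sharp one sided approximation of arbitrary sets by functions of exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colzani, Gigante and Travaglini enclosed the characteristic function of any measurable set $\Omega\subset\mathbb R^d$ between two functions of exponential type $R$ that differ by at most $\psi(R\dist(x,\partial\Omega))$. We give a condition on $\psi$ which is necessary and sufficient up to an absolute constant, in all dimensions at once, and we obtain the same decay on compact manifolds. We also show that the integrals of a majorant and a minorant can be bounded by the volumes of the parallel sets of $\Omega$ at distance $Cd/R$. For $d=1,2,3$ and for all large $d$ we find the best possible distance. It is $j_{d/2-1}/(\pi R)$, where $j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$.
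\end{abstract}

Say that a function on $\mathbb R^d$ has exponential type $R$ if it is bounded and its Fourier transform, taken with the kernel $\exp(-2\pi i\xi\cdot x)$, is supported in $\{|\xi|\le R\}$. For every interval $\Omega$, Beurling and Selberg found functions $A\le\chi_\Omega\le B$ of type $R$ with
\[
\int_{\mathbb R}(B-\chi_\Omega)\,dx=\int_{\mathbb R}(\chi_\Omega-A)\,dx=1/R .
\]
The error is the length gained or lost by moving both endpoints by $1/(2R)$. See \cite{Va} for this construction and its use in the Erd\H{o}s--Tur\'an inequality, and \cite{HV,Go} for balls.

Arbitrary measurable sets were treated by Colzani, Gigante and Travaglini \cite{CGT}. Their main theorem gives $A\le\chi_\Omega\le B$ of type $R$ with $B-A\le\psi(R\dist(x,\partial\Omega))$, where $\psi$ depends on $d$ and decays faster than every power. On compact manifolds they obtain any fixed power, suggest that rapid decay should hold, and leave open whether their kernels can be made positive. They also point out that their functions lack the extremal character of those of Beurling and Selberg. Later, Gariboldi and Gigante \cite{GG} studied almost positive kernels on manifolds, and El Kaouni \cite{EK} constructed majorants and minorants which are stable under Hausdorff perturbations. Here we determine the admissible decay and its dependence on the dimension, and we prove an extremal theorem for arbitrary sets.

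The first section deals with the pointwise problem. Throughout, $\psi$ is a nonincreasing function on a half line $t\ge a>0$, with $0<\psi<1$, and
\[
I(\psi)=\int_a^{+\infty}\frac{d+\log(1/\psi(t))}{t^2}\,dt .
\]

\begin{theorem}\label{point}
(i) There is an absolute constant $c_0>0$ such that, if $I(\psi)\le c_0$, then for every measurable $\Omega\subset\mathbb R^d$ and $R>0$ there are $A\le\chi_\Omega\le B$ of type $R$ with $B-A\le1+e^{-d}$ everywhere and
\begin{equation}\label{decay}
B(x)-A(x)\le\psi(R\dist(x,\partial\Omega))\quad\text{when }R\dist(x,\partial\Omega)\ge a .
\end{equation}
(ii) If for every measurable $\Omega$ there are $A\le\chi_\Omega\le B$ of type $R$ satisfying \eqref{decay}, then $I(\psi)\le27$.
\end{theorem}

In a fixed dimension, it follows that a positive nonincreasing function has a constant multiple admissible in the theorem of \cite{CGT} exactly when $\int_1^\infty t^{-2}\log(1/\psi(t))\,dt<\infty$. This is the condition familiar from Ingham's theorem \cite{In}. For instance, $\exp(-t/\log^p(e+t))$ is allowed if and only if $p>1$. As the dimension grows, the layer around $\partial\Omega$ where approximation fails has width of exact order $d/R$.

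The second section deals with integrals. Let $\mu$ be the volume, and put
\[
\Omega^{+r}=\{\dist(x,\Omega)\le r\},\qquad
\Omega^{-r}=\{\dist(x,\Omega^c)>r\},\qquad r_d=j_{d/2-1}/\pi .
\]
Thus $r_1=1/2$, $r_2=0.765\ldots$, $r_3=1$, and $r_d\sim d/(2\pi)$.

\begin{theorem}\label{selberg}
There is $d_0$ such that the following holds when $d\le3$ or $d\ge d_0$. Let $\Omega$ be a bounded measurable set in $\mathbb R^d$, or a measurable set in $\mathbb T^d$, let $R>0$, and let $r=r_d/R$. Then there are integrable functions $A\le\chi_\Omega\le B$ of type $R$, on $\mathbb R^d$ or on $\mathbb T^d$ respectively, with
\begin{equation}\label{parallel}
\int A\,d\mu\ge\mu(\Omega^{-r}),\qquad\int B\,d\mu\le\mu(\Omega^{+r}).
\end{equation}
In no dimension can $r_d$ be replaced by a smaller number.
\end{theorem}

The case $d=1$ comes from Selberg's functions. The last assertion comes from Gon\c{c}alves' determination \cite{Go} of the balls which have a minorant with positive integral. The new point is that no set requires a larger distance than the ball does. We have not proved this for $4\le d<d_0$. In these dimensions we obtain \eqref{parallel} with $r_d$ multiplied by an absolute constant, as a special case of the result of the third section.

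\begin{theorem}\label{manifold}
Let $\mathcal M$ be a compact connected $d$ dimensional Riemannian manifold without boundary. There is $c_0>0$ such that, if $I(\psi)\le c_0$, then for every measurable $\Omega\subset\mathcal M$ and $R>0$ there are linear combinations $A\le\chi_\Omega\le B$ of Laplace eigenfunctions with eigenvalues at most $R^2$ which satisfy $B-A\le1+e^{-d}$, \eqref{decay}, and \eqref{parallel} with $r=a/R$. If the Ricci curvature is nonnegative, $c_0$ is an absolute constant.
\end{theorem}

This gives the rapid decay suggested in \cite{CGT}, and the proof provides positive kernels. As an application, positive cubature formulas are within $Cd/R$ of the volume in the $\infty$-Wasserstein distance.

\section{Pointwise approximation by entire functions}

We arrange the construction so that it applies to manifolds as well. Write $\rho(x,y)$ for the distance, $D(x,r)$ for an open ball and $V(x,r)$ for its volume. Let $\Delta\ge0$ be the Laplacian and $p_r(x,y)$ the kernel of $\exp(-r^2\Delta/d)$, which is symmetric and has mass one. We use the bounds
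\begin{equation}\label{G}
\begin{gathered}
V(x,2r)\le e^{\gamma d}V(x,r),\\
e^{-\gamma d-\gamma d\rho(x,y)^2/r^2}\le V(x,r)p_r(x,y)\le e^{\gamma d-d\rho(x,y)^2/(\gamma r^2)} .
\end{gathered}
\end{equation}
In $\mathbb R^d$ they hold with an absolute $\gamma\ge1$, by Stirling's formula. We also use finite propagation speed: $\langle\cos(t\sqrt\Delta)u,v\rangle=0$ if the supports of $u$ and $v$ are more than $|t|$ apart. In this section $c,C>0$ depend only on $\gamma$. From \eqref{G} one gets
\begin{gather}
\int_{\rho(x,y)\ge t}p_r(x,y)\,d\mu(y)\le e^{Cd-cdt^2/r^2},\label{tail}\\
p_r(x,z)\le e^{Cd-cd\rho(x,z)^2/r^2}p_{3\gamma r}(y,z)\quad\text{if }\rho(y,z)\le2\rho(x,z).\label{compare}
\end{gather}
For the first, sum over dyadic annuli. For the second, divide the upper bound by the lower bound, with both balls centred at $z$.

The following lemma combines a cutoff with small derivatives \cite[Theorem 1.3.5]{Ho} and the wave equation method of \cite{CGTa}. These tools were used in \cite{IPX,KP} to construct subexponentially localized kernels. We apply them to a mixture of heat kernels whose tail is heavy enough to absorb the truncation error.

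\begin{lemma}\label{kernel}
Suppose that $w_0\ge10d$, $w_k+w_0\le w_{k+1}\le3w_k$, and $W=\sum_{k\ge0}2^{-k}w_k<\infty$. Set
\[
s_k=2^k\sqrt{d/w_k},\qquad q_k=e^{-w_k}\ (k\ge1),\qquad q_0=1-\sum_{k\ge1}q_k,
\]
and $Q=\sum_{k\ge0}q_kp_{s_k}$. There is a continuous function $m$ supported in $[-CW,CW]$, with $m(0)=1$, such that the kernel $K$ of $m(\sqrt\Delta)$ satisfies $Q/2\le K\le2Q$.
\end{lemma}

\begin{proof}
We have $(k+1)w_0\le w_k\le3^kw_0$ and $s_k\le2^ks_0$. Keeping only the $k$-th term of $Q$, and using \eqref{G} and symmetry, we get
\begin{equation}\label{lower}
Q(x,y)\ge e^{-Cw_k}\big(V(x,s_0)V(y,s_0)\big)^{-1/2}\quad\text{if }\rho(x,y)\le2^k .
\end{equation}

Let $N\ge1$ be a constant to be chosen, $\sigma=1024NW$, $n_{-1}=0$ and $n_k=\lceil Nw_k\rceil$. Put $a_i=2^{6-k}$ for $n_{k-1}<i\le n_k$. This sequence is nonincreasing and $\sum a_i\le\sigma/8$, so that $ia_i\le\sigma/8$. Let $\eta$ be the convolution of $\chi_{[-7\sigma/8,7\sigma/8]}$ with the uniform probability densities on all the intervals $[-a_i,a_i]$. Then $\eta$ is supported in $[-\sigma,\sigma]$, equals $1$ on $[-3\sigma/4,3\sigma/4]$, and satisfies $|\eta^{(n)}|\le M_n=(a_1\cdots a_n)^{-1}$. Define
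\[
F(\lambda)=\sum_kq_ke^{-4^k\lambda^2/w_k},\qquad m=\eta F,\qquad
g=(1-\eta)e^{\lambda^2/(2w_0)}F ,
\]
and write $g(\lambda)=\int\widehat g(t)\cos(t\lambda)\,dt$.

\claim One has $|g|\le e^{-Nw_0}$ and $\int_{|t|\ge2^{k-2}}|\widehat g(t)|\,dt\le e^{-Nw_k}$.

On the disc $|z-\lambda|\le|\lambda|/3$ one has $\operatorname{Re}z^2\ge\lambda^2/3$, hence $|e^{z^2/(2w_0)}F(z)|\le e^{-\lambda^2/(6w_0)}$. If $|\lambda|\ge3\sigma/4$, then $n!(3/|\lambda|)^n\le M_n$. Since $M_iM_{n-i}\le M_n$, Cauchy's estimates and Leibniz' rule give
\[
|g^{(n)}(\lambda)|\le2^nM_ne^{-\lambda^2/(6w_0)}\chi_{\{|\lambda|\ge3\sigma/4\}} .
\]
The case $n=0$ yields the first bound, and integration yields $|t|^n|\widehat g(t)|\le2^nM_n$. For $n=n_k\ge k+2$ we have $M_n\le2^{(k-6)n}$, so the integral in the claim is at most $2^k8^{-n}\le e^{-n}$.

\claim If $N$ is large enough, then $|Q-K|\le Q/2$.

With $u_x=p_{s_0/2}(x,\cdot)$ we have $(Q-K)(x,y)=\langle g(\sqrt\Delta)u_x,u_y\rangle$. By \eqref{G} and \eqref{tail},
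\[
\|u_x\|_2^2\le\frac{e^{Cd}}{V(x,s_0)},\qquad
\int_{D(x,2^{k-3})^c}u_x^2\,d\mu\le\frac{e^{Cd-c4^kw_0}}{V(x,s_0)} .
\]
Let $k\ge0$ be minimal with $\rho(x,y)\le2^k$. If $k\ge1$, restrict $u_x$ and $u_y$ to the balls of radius $2^{k-3}$ about $x$ and $y$. These balls are more than $2^{k-2}$ apart, so finite propagation and the second bound of the previous claim apply to the restrictions. For the remaining terms, and for $k=0$, use the first bound. Altogether,
\[
|Q-K|(x,y)\le e^{Cd}\big(e^{-Nw_k}+e^{-(N+c4^k)w_0}\big)\big(V(x,s_0)V(y,s_0)\big)^{-1/2},
\]
with $c,C$ independent of $N$. Now $d\le w_k\le3^kw_0$, and $\inf_k3^{-k}(N+c4^k)$ tends to infinity with $N$. Comparison with \eqref{lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}(i)]
As in \cite{CGT}, we smooth a characteristic function and add a correction. Our correction is supported close to $\Omega$.

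Let $C_0\ge10$ and $L\ge3\gamma$ be large constants depending only on $\gamma$. The bounds \eqref{G} are unaffected by rescaling the distance. It therefore suffices to assume $a=2L$ and to find $A,B$, with $\sqrt\Delta$-spectrum in $[0,CI(\psi)]$, which satisfy the required inequalities with $R=1$. Put
\[
b_k=C_0d+2\log\frac1{\psi(2^{k+2}L)},\qquad v_k=\sum_{l\ge0}3^{-l}b_{k+l},\qquad w_k=v_k+(2k+1)v_0 .
\]
Since $v_k\le v_{k+1}\le3v_k$, Lemma \ref{kernel} applies. Also $w_k\ge b_k$ and $W\le C\sum2^{-k}b_k\le CI(\psi)$. Let $K$ be the kernel given by the lemma, and let
\[
P=\sum_{k\ge0}e^{-w_k/2}p_{3\gamma s_k}.
\]
For $l\le k$ we have $d4^k/s_l^2\ge w_k$. By \eqref{tail}, if $L$ is large, both $p_{s_l}(x,\cdot)$ and $p_{3\gamma s_l}(x,\cdot)$ have mass at most $e^{-w_k}$ outside $D(x,2^kL)$. Hence
\begin{equation}\label{tails}
\int_{D(x,2^kL)^c}K(x,\cdot)\,d\mu\le4e^{-w_k},\qquad
\int_{D(x,2^kL)^c}P(x,\cdot)\,d\mu\le2e^{-w_k/2}.
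\end{equation}
Denoting operators and their kernels by the same letters, define
\begin{equation}\label{defB}
U=\{\dist(x,\Omega)<L\},\qquad H=2\chi_U\,P\chi_{U^c},\qquad B=K(\chi_U+H).
\end{equation}
Then $0\le H\le4e^{-w_0/2}$ and $0\le B\le1+4e^{-w_0/2}$.

\claim One has $B\ge1$ on $\Omega$.

Let $x\in\Omega$, $y\in D(x,L)$ and $z\notin U$. Then $y\in U$ and $\rho(y,z)\le2\rho(x,z)$. By \eqref{compare},
\[
K(x,z)\le\sum_k2q_ke^{Cd-cL^24^{-k}w_k}p_{3\gamma s_k}(y,z)\le P(y,z),
\]
where we take $L$ large for the term $k=0$ and $C_0$ large for the others. Thus $H\ge2K\chi_{U^c}(x)$ on $D(x,L)$. This ball carries at least half the mass of $K(x,\cdot)$, so $KH(x)\ge K\chi_{U^c}(x)=1-K\chi_U(x)$.

\claim If $\dist(x,\partial\Omega)\ge2^{k+1}L$, then $B(x)-\chi_\Omega(x)\le8e^{-w_k/2}$.

If $x\notin\Omega$, then $D(x,2^kL)$ misses $U$, and \eqref{tails} gives $B(x)\le8e^{-w_k}$. If $x\in\Omega$, then \eqref{tails} gives $H\le4e^{-w_k/2}$ on $D(x,2^kL)$, and $B(x)-1\le KH(x)\le4e^{-w_k/2}+4e^{-w_k}$.

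\medskip
Finally, let $1-A$ be the majorant constructed for $\Omega^c$. Then $B-A\le1+8e^{-w_0/2}\le1+e^{-d}$. When $2^{k+1}L\le\dist(x,\partial\Omega)\le2^{k+2}L$, we have $B(x)-A(x)\le16e^{-w_k/2}\le\psi(2^{k+2}L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}(ii)]
Take $R=1$. Since $\pi^2+2\pi e<27$, two claims suffice.

\claim One has $\int_a^\infty t^{-2}\log(1/\psi(t))\,dt\le\pi^2$.

Let $\Omega=\{x_1\ge0\}$ and $f(t)=(B-A)(t,0,\dots,0)$. By continuity $f(0)\ge1$, so $f$ attains its maximum $M\ge1$ at some $t_0\in(-a,a)$. The Poisson inequality for functions of exponential type \cite[Chapter III]{Ko} reads
\[
\log\frac{|f(t_0+iy)|}M\le2\pi y-\frac y\pi\int_{\mathbb R}\frac{\log(M/f(t))}{(t-t_0)^2+y^2}\,dt,\qquad y>0 .
\]
The left side is $O(y^2)$. Dividing by $y$ and letting $y\to0$ gives $\int(t-t_0)^{-2}\log(M/f(t))\,dt\le2\pi^2$. Now use $f(\pm t)\le\psi(t)$ and $(t-t_0)^{-2}+(t+t_0)^{-2}\ge2t^{-2}$ for $t\ge a$.

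\claim One has $d/a\le2\pi e$.

Let $\omega_d$ be the volume of the unit ball and $v>\omega_d$. By the Minkowski--Hlawka theorem, some lattice of covolume $v$ has no nonzero point in the closed unit ball. Take for $\Omega$ its dual lattice. Then $A\le0$ by continuity, and $B-A\ge1$ on $\Omega$. If $\dist(x,\Omega)\ge a$ for some $x$, then $B-A\le\psi(a)<1$ on $x+\Omega$. Averages of the translates of $B-A$ over large boxes of the lattice have a locally uniformly convergent subsequence. The limit is $\Omega$-periodic and of type $1$, hence constant, which is a contradiction. So the balls of radius $a$ centred on $\Omega$ cover $\mathbb R^d$, and $\omega_da^d\ge1/v$. It follows that $a\ge\omega_d^{-2/d}\ge d/(2\pi e)$.
\end{proof}

\section{Parallel sets and discrepancy on the torus}

We derive Theorem \ref{selberg} from its dual form. Functions, sets and measures on a torus are identified with their periodic lifts.

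\begin{theorem}\label{dual}
Let $d\le3$ or $d\ge d_0$. Let $\nu$ be a finitely supported positive measure on $\mathbb R^d/\ell\mathbb Z^d$ which gives the same integral as $\mu$ to every trigonometric polynomial of type $r_d$. Then $\nu(S)\le\mu(S^{+1})$ for every finite set $S$.
\end{theorem}

We may assume $S\ne\emptyset$. Put $h(x)=\dist(x,S)$ and $U=\{h\le1\}$. Let $\alpha=d/2-1$, and let $j=\zeta_1<\zeta_2<\cdots$ be the positive zeros of $J_\alpha$. In this section $K$ denotes the kernel of Bohman and Yudin \cite{Yu,EGR}, that is, the square of the Fourier transform of the normalized first Dirichlet eigenfunction of the ball of radius $r_d/2$. It has type $r_d$, and
\begin{equation}\label{moments}
\int K(x)\,dx=\int|x|^2K(x)\,dx=1 .
\end{equation}
Explicitly $K(x)=k(|x|)$, where
\begin{equation}\label{k}
k(s)=\frac2{d\omega_d}\,\frac{s^{2-d}J_\alpha(js)^2}{(1-s^2)^2}
=k(0)\prod_{n\ge2}\Big(1-\frac{j^2s^2}{\zeta_n^2}\Big)^2 .
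\end{equation}

\begin{proof}[Proof of Theorem \ref{dual} for $d\le3$]
It suffices to find a periodic $B\ge\chi_S$ of type $r_d$ with integral $\mu(U)$. Let $d=1$. If $U$ is the whole circle, take $B=1$. Otherwise $U$ is a disjoint union of arcs $[x-1,y+1]$ whose parts $[x,y]$ cover $S$, and we add the periodized Selberg majorants of these parts.

Let $d=2$ or $3$. Define $\Phi(s)=(1-s^2)k(s)/k(0)$ and $T=q\Phi$. Here $q=1$ if $d=2$, while for $d=3$
\[
q(s)=2s+(1-s^2)g(s),\qquad g(s)=1-2s+2s^2\sum_{n\ge1}(n+s)^{-2}.
\]
The trapezoid and midpoint inequalities for convex functions give
\begin{equation}\label{g}
(1+s)^{-2}\le g(s)\le(1+2s)^{-1},\qquad s\ge0 .
\end{equation}
In both dimensions $T(0)=1$, $T(1)=0$, and $T,T'=O(s^{-3})$ as $s\to+\infty$. Put
\[
G(y)=-\frac{T'(|y|)}{d\omega_d|y|^{d-1}},\qquad L(y)=\frac{d-1}{d\omega_d}\,\Phi(|y|).
\]
Then $\int G=1$, and $\int L=0$ by \eqref{moments}.

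Both functions have type $r_d$. Indeed, an even function of one variable defines a radial function of the same type, because $|\operatorname{Im}\sqrt{z\cdot z}|\le|\operatorname{Im}z|$. For $d=2$ the function $T$ is even and entire, and so is $T'(s)/s$. For $d=3$,
\[
T(s)=\frac{\sin^2\pi s}{\pi^2}\Big(\frac2{s(1-s^2)}+\frac1{s^2}-\frac2s+\sum_{n\ge1}\frac2{(n+s)^2}\Big)
\]
is a modification of Beurling's function \cite{Va}. It is entire of type $1$, with $T(s)+T(-s)=2$ and $T'(0)=0$, so $T'(s)/s^2$ is even and entire.

With $\sigma$ the surface measure, define
\[
B(x)=\int_UG(y-x)\,dy-\int_{\partial U}L(y-x)\,d\sigma(y).
\]
This is a periodic function of type $r_d$ with integral $\mu(U)$. To prove $B(x)\ge\chi_S(x)$, translate so that $x=0$, and split both integrals along the boundary of $D=D(0,1)$. Write $s=|y|$.

\claim The part outside $D$ is nonnegative. If $0\in S$, the part inside $D$ equals $1$.

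The function $G$ is the divergence of $-T(s)y/(d\omega_ds^d)$. This field vanishes on $\partial D$. Outside $D$ its length is at most $|L|=-L$, since \eqref{g} gives $0\le q(s)\le(d-1)s^{d-1}$ for $s\ge1$. The divergence theorem on $U\setminus D$ proves the first statement. If $0\in S$, then $D$ lies in the interior of $U$, and $\int_DG=T(0)-T(1)=1$.

\claim Define $\lambda=-\Phi'(s)/(2s\Phi(s))$ for $0<s<1$. Then
\begin{equation}\label{perimeter}
\int_{\partial U\cap D}L\,d\sigma\le\int_{U\cap D}\Big(\lambda(1+s^2)+\frac12+\frac{d^2}{16}(1-s^2)\Big)L\,dy .
\end{equation}

By \eqref{k}, $\lambda\ge(1-s^2)^{-1}$. For $d=3$, more precisely,
\begin{equation}\label{lambda}
\lambda\ge(1-s^2)^{-1}+2\beta,\qquad\beta=\sum_{n\ge2}n^{-2}=0.644\ldots
\end{equation}
On the Voronoi cell of $z\in S$ put $\mathbf n=(y-z)/|y-z|$ and
\[
X(y)=L(y)\Big(\big(1+\tfrac12\,\mathbf n\cdot y\big)(y-z)-\tfrac12\,y\Big).
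\]
Apply the divergence theorem to the intersection of each cell with $U\cap D$. On $\partial D$ the field vanishes, and on $\partial U$ we have $X\cdot\mathbf n=L$. On the faces of the cells, the first term of $X$ has nonnegative outward flux, and the fluxes of the second term cancel. So the left side of \eqref{perimeter} is at most the sum of the integrals of $\operatorname{div}X$.

Since $\nabla L=-2\lambda Ly$, with $t=1+\mathbf n\cdot y\le1+s$ we find
\[
L^{-1}\operatorname{div}X=\lambda s^2+\frac d2\,t+h(y)\Big(\lambda(1-t^2)+\frac12\Big).
\]
This is affine in $h\in[0,1]$. At $h=1$ its maximum in $t$ is $\lambda(1+s^2)+1/2+d^2/(16\lambda)$, and $1/\lambda\le1-s^2$. At $h=0$ it is at most $\lambda(1+s^2)+1/2$, because $\lambda\ge d-1+s^2\ge(d(1+s)-1)/2$. This proves \eqref{perimeter}.

\claim The integrand on the right side of \eqref{perimeter} is at most $G$.

For $d=2$ we have $G=2\lambda L$, and it suffices that $\lambda(1-s^2)\ge1$. For $d=3$ we have $G/L=(2s\lambda q-q')/(2s^2)$ and $g'=-2+4sm$, where $m(s)=\sum_{n\ge1}n(n+s)^{-3}$. Using \eqref{lambda},
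\begin{align*}
s\big(G/L-\lambda(1+s^2)\big)&=(1-s^2)\lambda(s+g)-s+g-2(1-s^2)m\\
&\ge2g+2(1-s^2)\big(\beta(s+g)-m\big).
\end{align*}
The sum of the terms $n\ge2$ of $m$ is convex, equals $\beta$ at $0$, and is at most $\beta-1/4$ at $1$. Hence $m\le(1+s)^{-3}+\beta-s/4$. Inserting this and \eqref{g} gives
\[
\frac GL-\lambda(1+s^2)\ge\frac12+\frac{1-s^2}2+\frac{1-s^2}{(1+s)^2}\Big(\frac{3+s}{2(1+s)}+2\beta(s^2+s-1)\Big).
\]
Since $(3+s)/(2(1+s))\ge3/2-s$, the last bracket is at least $1/5+s/5+s^2\ge(1+s)^2/16$. The claim follows.

\medskip
By the last two claims the part of $B(0)$ inside $D$ is always nonnegative. Together with the first claim, this gives $B\ge\chi_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual} for large $d$]
The kernel $K$ transports $\mu$ onto $\nu$, mostly over distances close to $1$. We compare the mass carried from $U^c$ to $S$ with the mass carried in the opposite direction. The difficult points are those with much $\nu$-mass of $S$ at distance about $1$, and they turn out to be exponentially sparse.

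Fix $\eta=10^{-3}$ and $\varepsilon=\eta/32$. Constants are now absolute. By Poisson summation, $\varphi*\nu=\int\varphi$ for every $\varphi$ of type $r_d$ which is $O(|x|^{-d-1})$.

\claim The function $k$ decreases on $[0,1+1/d]$, and
\begin{gather}
k(s)\ge k(0)e^{-2j^2s^2/d}\quad(s\le1/2),\qquad
\nu\big(\overline{D(x,1/2)}\big)\le e^{-d/6}\omega_d,\label{small}\\
\omega_dk(s)\le d\,s^{-d}\quad(s>0),\qquad
\omega_dk(s)\le Cd^{-2}s^{-d-3}\quad(s\ge1+\varepsilon),\label{upper}\\
\int_{|x|\le1}K(x)\,dx\ge cd^{-1/3}.\label{inside}
\end{gather}

We use the following classical facts \cite{Wa}, for large $\alpha$:
\begin{gather*}
j-\alpha\asymp\alpha^{1/3},\qquad\zeta_2-j\ge\pi,\qquad\sum_n\zeta_n^{-2}=\frac1{2d},\qquad J_\alpha(\alpha)\asymp\alpha^{-1/3},\\
|J_\alpha'|\le1,\qquad J_\alpha(t)^2\le\frac2\pi(t^2-\alpha^2)^{-1/2}\quad(t>\alpha).
\end{gather*}
The product in \eqref{k} gives the monotonicity and the first inequality. By Stirling's formula $\omega_dk(0)=(e/2+o(1))^d$. As $\log(e/2)-1/8>1/6$, we get $\omega_dk(1/2)\ge e^{d/6}$, and $K*\nu=1$ gives the second inequality. The bounds \eqref{upper} follow from $|J_\alpha(js)|\le j|s-1|$ and from the last fact. Finally, the integral in \eqref{inside} is at least $\omega_ds^dk(s)$ with $s=\alpha/j$, which has order $d^{-1/3}$.

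\medskip
We need a slight enlargement of $K$. Let $K_1(x)=k(|x|-2\eta)+k(|x|+2\eta)$, which again has type $r_d$. Monotonicity, together with \eqref{small} when $|x'|<2\eta$, shows that
\begin{equation}\label{shift}
K(x)\le e^{3\eta^2d}K_1(x')\quad\text{if }|x|\le1+1/d,\ |x-x'|\le2\eta .
\end{equation}
By \eqref{upper} and $\omega_dk(0)\le2^d$,
\[
\omega_dK_1(x)\le Cd(1-4\eta)^{-d}\max\{1/2,|x|\}^{-d}(1+|x|)^{-3}.
\]
Thus $\kappa=e^{-d/30}\int K_1$ tends to zero. The kernel $\widetilde K=(1-\kappa)K+e^{-d/30}K_1$ is nonnegative with integral one. It obeys the second bound in \eqref{upper}, and $\omega_d\widetilde K\le Cd$ for $|x|\ge1-1/d$.

Use polar coordinates in the Voronoi cells: $x=z+s\vartheta$ with $z\in S$ and $s=h(x)<\tau(z,\vartheta)$. On each ray with $\tau>1$ put $\delta=\min\{\tau-1,1/d\}$. Let $N$ be the union of the segments $1-\delta<s\le1$ of these rays, and let $F=U^c\cup N$. Integrating $s^{d-1}$ along each ray gives
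\begin{equation}\label{layers}
\begin{gathered}
\mu(F\cap\{h<1+1/d\})\le C\mu(N),\\
\mu(F\cap\{h\le1+\varepsilon\})\le C(1+\varepsilon)^d\mu(N).
\end{gathered}
\end{equation}
The function $f=\widetilde K*\chi_F$ satisfies $\int f\,d\nu=\mu(F)$. Since $\nu$ and $\mu$ have the same total mass,
\[
\mu(U)-\nu(S)=\mu(N)-\int_Sf\,d\nu+\int_{S^c}(1-f)\,d\nu .
\]
The next two claims show that this is nonnegative. Define
\[
Z=\{x\in F:\ \nu(S\cap D(x,1+\varepsilon))\ge e^{-d/20}\omega_d\}.
\]

\claim One has $\int_Sf\,d\nu\le\mu(Z)+Cd^{-1/6}\mu(N)$.

The left side equals $\int_F\int_S\widetilde K(x-z)\,d\nu(z)\,dx$. By \eqref{layers}, the pairs with $|x-z|<1+\varepsilon$ contribute at most
\[
\mu(Z)+Cde^{-d/20}(1+\varepsilon)^d\mu(N).
\]
For the other pairs, let $M(v)=Cd^{-5/3}\omega_d^{-1}|v|^{-d-3}$ for $|v|\ge\varepsilon$, and $M(v)=0$ otherwise. Since $|v|^{-d-3}$ is subharmonic away from the origin, \eqref{inside} gives $\widetilde K\le(K\chi_{D(0,1)})*M$ on $\{|v|\ge1+\varepsilon\}$ if $C$ is large. Moreover $(K\chi_{D(0,1)})*(\chi_S\nu)\le\chi_U$. So these pairs contribute at most
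\[
\int M(v)\,\mu(U\cap(F+v))\,dv .
\]
Let $\phi=\min\{1,d(h-1)_+\}$. By \eqref{layers}, $\int|\nabla\phi|\le Cd\,\mu(N)$ and
\[
\mu(U\cap(F+v))\le C\mu(N)+\int|\phi(x-v)-\phi(x)|\,dx\le C\mu(N)+\int|v\cdot\nabla\phi|\,dx .
\]
The average over the directions of $v$ is at most $C(1+\sqrt d\,|v|)\mu(N)$. Since $\int(1+|v|)M(v)\,dv\le Cd^{-2/3}$, the claim follows.

\claim One has $\mu(Z)\le\int_{S^c}(1-f)\,d\nu$.

For $x=z+s\vartheta\in F$ let $x^*=z+\max\{s,1+\delta\}\vartheta$. Then $|x^*-x|\le2/d$ and $D(x^*,1+\delta)$ misses $S$. By \eqref{moments},
\begin{align*}
\int_{D(x^*,1+\delta)}K(y-x^*)\,d\nu(y)&\ge\int\Big(1-\frac{|y-x^*|^2}{(1+\delta)^2}\Big)K(y-x^*)\,d\nu(y)\\
&=1-(1+\delta)^{-2}\ge\delta .
\end{align*}
Divide by $\delta$, integrate over $Z$, and use periodicity to exchange the integrals. It remains to show, for each fixed $y$, that
\begin{equation}\label{load}
\int_F\frac{u(x)}{\delta(x)}\,dx\le1-f(y),\qquad u(x)=\chi_Z(x)\,(K\chi_{D(0,1+1/d)})(y-x^*).
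\end{equation}
From here on the integrals are taken in $\mathbb R^d$.

Let $\mathcal P$ be the set of pairs $(x,z)$ with $z\in S$, $h(x)\ge1-2\varepsilon$ and $|x-z|\le1+2\varepsilon$. Write $b(x,z)=(1-\eta)x+\eta z$ and
\[
w(x)=e^{d/20+3\eta^2d}\omega_d^{-1}\int_{\{z:(x,z)\in\mathcal P\}}K_1(y-b(x,z))\,d\nu(z).
\]
If $x\in F$ and $|x'-x|\le2/d$, then $u(x)\le w(x')$. This follows from \eqref{shift} and the definition of $Z$, since $|b(x',z)-x^*|\le2\eta$. On each ray, compare the segment $|s-1|<\delta$ with the segment $1-1/d<s<1$. On the rest of $F$ we have $\delta=1/d$. Therefore
\[
\int_F\frac{u(x)}{\delta(x)}\,dx\le Cd\int w(x)\,dx .
\]

The point $b(x,z)$ almost determines $z$. Indeed, suppose $b=b(x,z)=b(x',z')$ for two pairs in $\mathcal P$. Then $|b-z'|\le(1-\eta)(1+2\varepsilon)$, and
\[
\eta|z-z'|^2=|b-z'|^2+\eta(1-\eta)|x-z|^2-(1-\eta)|x-z'|^2\le8\varepsilon,
\]
so $|z-z'|\le1/2$. Also $h(b)\le(1-\eta)(1+2\varepsilon)<1-1/d$, so $b\notin F$. For each $z$ change variables from $x$ to $b$, and apply \eqref{small} to the set of those $z$ which give the same $b$. We obtain
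\begin{align*}
Cd\int w\,dx&\le Cd\,e^{d/20+3\eta^2d-d/6}(1-\eta)^{-d}K_1*\chi_{F^c}(y)\\
&\le e^{-d/30}K_1*\chi_{F^c}(y)\le1-f(y).
\end{align*}
This proves \eqref{load}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selberg}]
Rescale so that $R=r_d$, and first let $\Omega$ lie in a torus. Let $\mathcal T$ be the finite dimensional space of real trigonometric polynomials of type $r_d$, and let $\mathcal C\subset\mathcal T^*$ be the convex cone generated by point evaluations. For $\Lambda\in\mathcal C$ let $\Theta(\Lambda)$ be the supremum of $\nu(\Omega)$ over the finitely supported positive measures representing $\Lambda$. The function $\Theta$ is finite, concave and positively homogeneous.

Integration against $\mu$ is an interior point $\Lambda_0$ of $\mathcal C$, since every nonzero nonnegative polynomial has positive integral. A supergradient of $\Theta$ at $\Lambda_0$ is a polynomial $B\in\mathcal T$ with $\Lambda(B)\ge\Theta(\Lambda)$ on $\mathcal C$ and $\Lambda_0(B)=\Theta(\Lambda_0)$. Taking evaluations for $\Lambda$ gives $B\ge\chi_\Omega$. Theorem \ref{dual}, with $S=\Omega\cap\operatorname{supp}\nu$, gives $\int B\,d\mu\le\mu(\Omega^{+1})$. For $1-A$ take the majorant of $\Omega^c$.

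If $\Omega$ is bounded in $\mathbb R^d$, periodize it with period $\ell\to\infty$. The resulting functions $A_\ell,B_\ell$ have bounded $L^1$ norms over a period. They are reproduced by convolution with a fixed Schwartz function, so they are uniformly bounded. Take locally uniform limits along a subsequence, and apply Fatou's lemma to $B_\ell-\chi_\Omega$ and $\chi_\Omega-A_\ell$ on $[-\ell/2,\ell/2]^d$.

By \cite[Theorem 1]{Go}, an integrable minorant of type $R$ of a ball of radius less than $r_d/R$ has nonpositive integral. If $r<r_d/R$, a ball with radius between these two numbers violates \eqref{parallel}. By the preceding limit, a smaller constant cannot work on $\mathbb T^d$ for all $R$ either.
\end{proof}

The resulting Erd\H{o}s--Tur\'an inequality contains no auxiliary function and no unspecified constant.

\begin{corollary}
Let $d$, $R$, $r$ and $\Omega\subset\mathbb T^d$ be as in Theorem \ref{selberg}, and put $\delta=\max\{\mu(\Omega^{+r}\setminus\Omega),\mu(\Omega\setminus\Omega^{-r})\}$. For all $x_1,\dots,x_m\in\mathbb T^d$,
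\[
\Big|\mu(\Omega)-\frac1m\sum_{n=1}^m\chi_\Omega(x_n)\Big|\le\delta+\sum_{0<|k|\le R}\big(|\widehat\chi_\Omega(k)|+\delta\big)\Big|\frac1m\sum_{n=1}^me^{2\pi ik\cdot x_n}\Big| .
\]
\end{corollary}

\begin{proof}
Both $A$ and $B$ are within $\delta$ of $\chi_\Omega$ in $L^1$, so their Fourier coefficients are within $\delta$ of $\widehat\chi_\Omega(k)$. Average $A\le\chi_\Omega\le B$ over the points.
\end{proof}

\section{Approximation and transport on manifolds}

\begin{proof}[Proof of Theorem \ref{manifold}]
A compact connected manifold has finite propagation speed \cite{CGTa}, a doubling measure, and two sided Gaussian heat kernel bounds for all times \cite{LY,SC}. So \eqref{G} holds for some $\gamma$, and the proof of Theorem \ref{point}(i) applies unchanged. Two points remain.

\claim The function $B$ of \eqref{defB} satisfies $\int B\,d\mu\le\mu(\Omega^{+2L})$.

Let $N=\{L\le\dist(x,\Omega)<2L\}$ and $\phi=\min\{1,(2-\dist(x,\Omega)/L)_+\}$. By the spectral theorem,
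\begin{align*}
\int_U\int_{U^c}p_r\,d\mu\,d\mu&\le\mu(N)+\frac12\iint p_r(x,y)(\phi(x)-\phi(y))^2\,d\mu\,d\mu\\
&\le\mu(N)+\frac{r^2}d\int|\nabla\phi|^2\,d\mu\le\Big(1+\frac{r^2}{L^2}\Big)\mu(N).
\end{align*}
As $3\gamma s_k\le2^kL$, we get $\int H\,d\mu\le2\sum_ke^{-w_k/2}(1+4^k)\mu(N)\le\mu(N)$. Hence $\int B\,d\mu\le\mu(U)+\mu(N)$, as claimed. Undoing the scaling turns $2L$ into $a/R$, and the bound for $A$ follows by taking complements.

\claim If the Ricci curvature is nonnegative, \eqref{G} holds with an absolute $\gamma$.

The Bishop--Gromov inequality gives $V(x,tr)\le t^dV(x,r)$ for $t\ge1$. The Harnack inequality of Li and Yau \cite{LY} gives
\[
p_r(x,z)\le2^de^{d\rho(z,y)^2/(12r^2)}p_{2r}(x,y).
\]
The Davies--Gaffney inequality \cite{Da} states that, for measurable sets $E$ and $F$,
\[
\int_E\int_Fp_r\,d\mu\,d\mu\le(\mu(E)\mu(F))^{1/2}e^{-d\dist(E,F)^2/(4r^2)} .
\]
Applying Harnack's inequality in both variables bounds $p_r(x,y)$ by $e^{Cd}$ times the mean of $p_{4r}$ over $D(x,r)\times D(y,r)$. With $t=\rho(x,y)/r$ this gives
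\[
V(x,r)p_r(x,y)\le e^{Cd}(1+t)^{d/2}e^{-d(t-2)_+^2/64},
\]
which implies the upper bound in \eqref{G}, and hence \eqref{tail}. So half of the mass of $p_{r/2}(x,\cdot)$ lies in $D(x,Cr)$, and $p_{r/2}(x,z)\ge1/(2V(x,Cr))$ at some point $z$ of this ball. One more application of Harnack's inequality gives the lower bound.
\end{proof}

Taking $\psi=1/2$ and $a=2d/c_0$ yields \eqref{parallel} with $r=2d/(c_0R)$. On flat tori, and then on $\mathbb R^d$ by the limit used above, this is the estimate for all dimensions announced after Theorem \ref{selberg}.

Recall that $W_\infty(\nu,\mu)$ is the least $r$ for which some coupling of $\nu$ and $\mu$ is supported in $\{\rho(x,y)\le r\}$.

\begin{corollary}
Let $\mu(\mathcal M)=1$, and let $\nu$ be a probability measure which annihilates all eigenfunctions with eigenvalues in $(0,R^2]$. Then $W_\infty(\nu,\mu)\le Cd/R$, where $C$ depends on $\mathcal M$ and is absolute if the Ricci curvature is nonnegative. If $\mathcal M=\mathbb T^d$ with $d\le3$ or $d\ge d_0$, and $\widehat\nu(k)=0$ for $0<|k|\le R$, then $W_\infty(\nu,\mu)\le r_d/R$.
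\end{corollary}

\begin{proof}
For closed $\Omega$, with the corresponding $r$ and $B$, we have $\nu(\Omega)\le\int B\,d\nu=\int B\,d\mu\le\mu(\Omega^{+r})$. By Strassen's theorem \cite{St}, these inequalities are equivalent to $W_\infty(\nu,\mu)\le r$.
\end{proof}

For spherical $t$-designs on $\mathbb S^d$, Borda and Cuenin \cite{BC} proved that $W_p\le14d\max\{d\log(100d),p\}/t$ for finite $p$. The corollary gives $W_p\le Cd/t$ for all $1\le p\le\infty$.

\end{document}
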